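\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ee}{{\mathrm{e}_1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\vac}{|0\rangle}
\newcommand{\sip}{{\mathrm{s.p.}}}
\newcommand{\di}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\sg}{(-1)^{p_a p_b}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
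\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Parameter--Free Jacobi Identity in Higher Dimensions]
{A Parameter--Free Jacobi Identity and Enveloping Vertex Algebras
in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Jacobi identity of Bakalov and Nikolov for vertex algebras over $\CC^D$
contains an auxiliary variable and a large integer that depends on the states.
We remove both. The identity holds in its one--dimensional form, the sum over
the operator product expansion being convergent in the topology of vanishing
along collinear configurations. Its terms of order at most two are finite sums.
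With the vacuum axiom they characterize vertex algebras, and order one is not
enough when $D\geqslant2$. We also prove that every vertex Lie algebra over
$\CC^D$ embeds in a universal enveloping vertex algebra with a
Poincar\'e--Birkhoff--Witt basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Vertex algebras \cite{B1} describe the chiral fields of two--dimensional
conformal field theory. They can be defined by locality or by the
\emph{Jacobi identity} \cite{FLM,K,LL}. The part of this identity that involves
only singular terms of operator product expansions defines a \emph{vertex Lie
algebra}, or Lie conformal algebra. Every vertex Lie algebra embeds in a
universal enveloping vertex algebra, for which the Poincar\'e--Birkhoff--Witt
(PBW) theorem holds \cite{K,P,BK}. Many of the basic examples are constructed in
this way.

Nikolov \cite{N1} introduced vertex algebras over $\CC^D$, whose fields have
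poles on the light cone $\z^2=0$, as an algebraic form of quantum field theory
with global conformal invariance. These are the subject of the present paper.
Different generalizations to several variables are studied in
\cite{B2,L,FGY,GWW,M}. Bakalov and Nikolov \cite[Theorem 5.5]{BN1} proved that a
vertex algebra over $\CC^D$ satisfies
\begin{equation}\label{bn}
\begin{split}
a(&\z)\,b(\w)\,c\;\iota_{\z,\w}F-\sg\,b(\w)\,a(\z)\,c\;\iota_{\w,\z}F\\
&=(\z^2)^{-L}\Bigl[\bigl((\uu+\z-\w)^2\bigr)^L(\iota_{\z,\w}-\iota_{\w,\z})
\bigl(a(\z-\w)\,b\bigr)(\uu)\,c\;F\Bigr]_{\uu=\w}.
\end{split}
\end{equation}
Here $F=F(\z,\w)$ is a test function and $L$ is at least the order of the pole
of $a(\z)c$. They showed that \eqref{bn} and a vacuum axiom characterize vertex
algebras \cite[Theorem 5.10]{BN1}.

For $D=1$ one may put $\uu=\w$ in each factor of \eqref{bn}, and $L$ cancels.
For $D>1$ this leads to infinite sums, and the parameter is regarded in
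\cite{BN1} as unavoidable. The cancellation is justified there only when the
relevant singular part has finitely many terms \cite[Proposition 5.11]{BN1},
which already excludes the Wick square of a free field. The same paper ends by
extracting from \eqref{bn} the axioms of a vertex Lie algebra over $\CC^D$, with
the expectation that this structure plays the same role as in dimension one.

Our main result, Theorem \ref{t-jac}, is that the identity without $L$ and $\uu$
holds for all states in every dimension. The infinite sum need not converge mode
by mode. But its $k$-th term vanishes to order $k+1$ where $\z$ and $\w$ are
collinear, so the sum converges in a natural Hausdorff topology, and we
determine the exact rate. To each order, the identity is a relation between
finite sums. Theorem \ref{t-ax} shows that the orders $0,1,2$ and the vacuum
axiom already characterize vertex algebras, and that for $D\geqslant 2$ the
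order $2$ cannot be omitted. For vertex Lie algebras we show that the Jacobi
axiom of \cite{BN1} is equivalent to the ordinary one on a single line. We
construct the universal enveloping vertex algebra and prove the PBW theorem for
it (Theorem \ref{t-pbw}). This confirms the above expectation in the sense that
the vertex Lie algebras over $\CC^D$ are exactly the subspaces of vertex
algebras closed under translations and singular parts of products.

The closest later work is again due to Bakalov and Nikolov \cite{BN2,BN3}. The
restriction of a vertex algebra over $\CC^D$ to a line, and the idea of
recovering the algebra from this restriction, are theirs. In \cite{BN3} the
recovery is carried out for even $D$ from a unitary positive--energy action of
the conformal Lie algebra, subject to locality and integrability conditions. Our
auxiliary Theorem \ref{t-ext} uses the same idea. It assumes a pole bound on
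generators in place of conformal symmetry, and it does not contain their
theorem. An operadic description of vertex algebras over $\CC^D$ is given in
\cite{N2}. The survey \cite{Ba} states, without proof, that one passes from a
vertex Lie algebra to a vertex algebra by adding a Wick product, in analogy with
\cite{BK}. This passage is also a topic of the short review \cite{BN2}. We know
of no earlier proof of the embedding theorem or of the PBW theorem for $D>1$.

Sect.~\ref{s2} sets up the formal calculus, and Sect.~\ref{s3} treats
restriction to a line and extension from it. The Jacobi identity is proved in
Sect.~\ref{s4}. Vertex Lie algebras are the subject of Sect.~\ref{s5}, and
Sect.~\ref{s6} contains some final comments. In Appendix \ref{sA} we show that
the parameters cannot be removed from the integral commutator formula of
\cite{BN1}, so that the difficulty noticed there is a real one for individual
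harmonic modes.

\section{Graded Series and the Collinear Topology}\label{s2}

This section constructs the space in which the Jacobi identity will be summed.
Vertex algebras play no part in it.

\subsection{Notation}\label{s2.1}
We keep the conventions of \cite{BN1}. Vector spaces are complex and
$D\geqslant1$ is fixed. Roman letters $\z,\w,\x,\uu$ are $D$-component
variables, $\z=(z^1,\dots,z^D)$, and $\z^2=\z\cdot\z=\sum_\alpha z^\alpha
z^\alpha$. The variables $r,s,t,\tau$ have one component, and $\beta,\gamma$ are
multi--indices. We set
\[
X:=\{\vv\in\CC^D\mid \vv^2\neq0\},\qquad \ee:=(1,0,\dots,0),\qquad
\OO:=\CC[\z]_{\z^2}=\bigoplus_{k\in\ZZ}\OO_k ,
\]
where $\OO_k$ consists of the functions homogeneous of degree $k$. A polynomial
subscript denotes localization, as in $V\lb\z\rb_{\z^2}$. Iterating gives spaces
such as $V\lb\w\rb_{\w^2}\lb\x\rb_{\x^2}$.

Every $\phi\in V\lb\z\rb_{\z^2}$ is uniquely a sum $\sum_n(\z^2)^nh_n(\z)$ with
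harmonic power series $h_n$. The terms with $n<0$ form the \textbf{singular
part} $\phi_\sip$, and $\phi-\phi_\sip\in V\lb\z\rb$. The projection
$\phi\mapsto\phi_\sip$ preserves degrees, is the identity in negative degrees,
and commutes with partial derivatives \cite[Sect.~3.4]{BN1}. The
\textbf{constant term} is $\CT\phi:=h_0(0)$. It depends only on the component of
degree zero. In the notation of \cite{BN1} it is
$\Res_\z(\z^2)^{-D/2}\phi(\z)$.

For $f\in\OO$ one has the expansions
\[
\iota_{\z,\w}f(\z-\w):=e^{-\w\cdot\di_\z}f(\z),\qquad
\iota_{\w,\z}f(\z-\w):=e^{-\z\cdot\di_\w}f(-\w).
\]
They extend to $V\lb\z,\w\rb_{\z^2\w^2(\z-\w)^2}$ by expanding the powers of
$(\z-\w)^2$ and leaving the other factors unchanged. We abbreviate
\[
\Delta:=\iota_{\z,\w}-\iota_{\w,\z}.
\]
In dimension one, $(\iota_{s,t}-\iota_{t,s})(s-t)^{-j-1}$ is zero for $j<0$, and
for $j\geqslant0$ it equals
\[
\delta_j(s,t):=\sum_{m\in\ZZ}\binom mj s^{-m-1}t^{m-j}.
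\]
Thus for $G=\sum_kG_k(t)\,r^k\in V\lp t\rp\lp r\rp$ the sum
\begin{equation}\label{J1}
J_1(G):=\sum_kG_k(t)\,(\iota_{s,t}-\iota_{t,s})(s-t)^k
=\sum_{j\geqslant0}G_{-j-1}(t)\,\delta_j(s,t)
\end{equation}
is finite. We have $J_1(rG)=(s-t)J_1(G)$, and the coefficient of $s^{-1}$ in
$J_1(G)$ is $G_{-1}(t)$. It follows that $J_1(G)=0$ if and only if $G$ has no
negative powers of~$r$.

\subsection{The Collinear Filtration}\label{s2.2}
A \textbf{graded series} is an element $\phi=\sum\phi_{k,l}(\z,\w)$ of
\[
V\{\z,\w\}:=\prod_{k,l\in\ZZ}V\otimes\OO_k\otimes\OO_l .
\]
This is a differential $\OO\otimes\OO$--submodule of the space of formal
distributions of \cite{N1,BN1}. It contains
$V\lb\z\rb_{\z^2}\lb\w\rb_{\w^2}$ and $V\lb\w\rb_{\w^2}\lb\z\rb_{\z^2}$. The
components $\phi_{k,l}$ are rational functions with values in
finite--dimensional subspaces of $V$. Hence a graded series, unlike a general
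formal distribution, has a \textbf{restriction} to the line through any
$\vv\in X$:
\[
\rho_\vv\phi:=\phi(s\vv,t\vv)=\sum_{k,l}\phi_{k,l}(\vv,\vv)\,s^kt^l .
\]
The same definitions apply to three variables.

\begin{definition}\label{d-col}
For $p\in\ZZ$, let $\II^p$ be the set of $\phi\in V\{\z,\w\}$ such that
\[
\rho_\vv\,\di_\z^\beta\phi=0\qquad\text{for all $\vv\in X$ and $|\beta|<p$.}
\]
The \textbf{collinear topology} is the linear topology defined by these
subspaces.
\end{definition}

By homogeneity, $\phi\in\II^p$ means that every component $\phi_{k,l}$ vanishes
to order $p$ on the set of collinear pairs in $X\times X$. In particular,
membership is tested one component at a time. For $p\leqslant0$ there is no
condition, and for $D=1$ we have $\II^1=0$.

By the Leibniz rule each $\II^p$ is an $\OO\otimes\OO$--submodule. The topology
is Hausdorff: if $\phi$ lies in all $\II^p$, then for each $\vv\in X$ the
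rational function $\phi_{k,l}(\,\cdot\,,\vv)$ has zero Taylor series at $\vv$,
so $\phi=0$. Therefore $V\{\z,\w\}$ embeds in its completion
\[
\widehat V\{\z,\w\}:=\varprojlim_p\,V\{\z,\w\}/\II^p .
\]
The completion is an $\OO\otimes\OO$--module, so \emph{multiplication by $\z^2$
is invertible} on it. The maps $\rho_\vv\di_\z^\beta$ extend to it, and an
element is zero modulo $\II^p$ exactly when it is killed by those with
$|\beta|<p$.

\subsection{Summation of Expansions}\label{s2.3}
The following computation is the reason for the choice of topology.

\begin{lemma}\label{l-key}
For $f\in\OO_k$ and $\vv\in X$ we have
\[
\rho_\vv\,\di_\z^\beta\,\Delta f(\z-\w)
=(\di^\beta f)(\vv)\;(\iota_{s,t}-\iota_{t,s})(s-t)^{k-|\beta|}.
\]
In particular, $\Delta f(\z-\w)\in\II^{k+1}$.
\end{lemma}

\begin{proof}
Derivatives commute with $\Delta$, and $\di^\beta f\in\OO_{k-|\beta|}$, so we
may take $\beta=0$. By the chain rule, $\rho_\vv$ takes $e^{-\w\cdot\di_\z}f(\z)$
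to $e^{-t\di_s}f(s\vv)=f(\vv)\,\iota_{s,t}(s-t)^k$. Similarly it takes
$e^{-\z\cdot\di_\w}f(-\w)$ to
$e^{-s\di_t}f(-t\vv)=f(\vv)\,\iota_{t,s}(s-t)^k$. The last claim follows because
the two expansions of a polynomial coincide.
\end{proof}

Let $C(\x,\w)\in V\lb\w\rb_{\w^2}\lb\x\rb_{\x^2}$, and let $C_k$ be its
component of degree $k$ in $\x$. Then $C_k=0$ for $k\ll0$, and each $C_k$ is a
finite sum of products $f(\x)g(\w)$ with $f\in\OO_k$ and
$g\in V\lb\w\rb_{\w^2}$. Hence every term of the series
\begin{equation}\label{J}
J(C):=\sum_{k\in\ZZ}\Delta\,C_k(\z-\w,\w)
\end{equation}
is a well-defined graded series.

\begin{proposition}\label{p-J}
{\rm(a)} The $k$-th term of \eqref{J} lies in $\II^{k+1}$. Thus the series
converges in $\widehat V\{\z,\w\}$, and
\begin{equation}\label{rhoJ}
\rho_\vv\,\di_\z^\beta J(C)=J_1\bigl((\di_\x^\beta C)(r\vv,t\vv)\bigr).
\end{equation}

{\rm(b)} Let $\YY\in V\lb\z,\w\rb_{\z^2\w^2(\z-\w)^2}$, and let
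$C=\iota_{\w,\x}\YY(\w+\x,\w)$ be obtained by expanding the powers of
$(\w+\x)^2$ as Taylor series in $\x$. Then $J(C)=\Delta\YY$.

\smallskip
{\rm(c)} We have $J\bigl((\x^2)^nC\bigr)\equiv0$ modulo $\II^p$ for all
$n\in\ZZ$ if and only if $(\di_\x^\beta C)(r\vv,t\vv)=0$ for all $\vv\in X$ and
$|\beta|<p$.
\end{proposition}

\begin{proof}
(a) The series $\Delta f(\z-\w)$, for $f\in\OO_k$, has total degree $k$. So each
component of $g(\w)\,\Delta f(\z-\w)$ involves only one homogeneous component of
$g$, and
\[
\rho_\vv\di_\z^\beta\bigl(g(\w)\,\Delta f(\z-\w)\bigr)
=g(t\vv)\;\rho_\vv\di_\z^\beta\Delta f(\z-\w).
\]
Both claims now follow from Lemma \ref{l-key}.

(b) Suppose first that $\YY\in V\lb\z,\w\rb_{\w^2(\z-\w)^2}$. Then
$C\in V\lb\x,\w\rb_{\x^2\w^2}$, so its degrees in $\w$ are bounded below by some
$l_0$. The $k$-th term of \eqref{J} has total degree at least $k+l_0$. Hence the
series is finite in each bidegree, and its componentwise sum is $\Delta\YY$. By
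(a), every component of $\Delta\YY-\sum_{k\leqslant N}\Delta C_k(\z-\w,\w)$ lies
in $\II^{N+2}$. Thus $\Delta\YY$ is also the sum in the collinear topology.

For the general case, note that
\begin{equation}\label{Jlin}
J\bigl(Q(\x,\w)\,C\bigr)=Q(\z-\w,\w)\,J(C)
\end{equation}
for every polynomial $Q$ and every $C$. Indeed, for a monomial $Q$ this holds
term by term, and multiplication by a polynomial is continuous. Choose $L$ so
that the first case applies to $(\z^2)^L\YY$. Then
\begin{equation}\label{cancel}
(\z^2)^LJ(C)=J\bigl(((\w+\x)^2)^L\,C\bigr)=\Delta\bigl((\z^2)^L\YY\bigr)
=(\z^2)^L\Delta\YY ,
\end{equation}
and $(\z^2)^L$ can be cancelled in $\widehat V\{\z,\w\}$.

(c) Fix $\vv$ and put $G^\beta:=(\di_\x^\beta C)(r\vv,t\vv)$. If $G^\gamma=0$
for all $|\gamma|<|\beta|$, then \eqref{rhoJ} and the Leibniz rule give
\[
\rho_\vv\di_\z^\beta J\bigl((\x^2)^nC\bigr)=(\vv^2)^n\,J_1(r^{2n}G^\beta).
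\]
This vanishes for all $n\in\ZZ$ if and only if $G^\beta=0$. Both implications
follow by induction on $|\beta|$.
\end{proof}

\begin{example}\label{e-D2}
Let $D=2$, and choose linear coordinates with $\z^2=z_+z_-$. For
$\YY=z_+^{-1}(z_--w_-)^{-1}$, Proposition \ref{p-J}(b) reads
\[
w_+^{-1}\sum_{k\geqslant0}\Bigl(1-\frac{z_+}{w_+}\Bigr)^k\delta_0(z_-,w_-)
=z_+^{-1}\,\delta_0(z_-,w_-).
\]
The coefficient of $w_+^{-1}z_-^{-1}$ on the left is $1+1+\cdots$. However, next
to the delta--function we may replace $1-z_+/w_+$ by
$\theta=1-z_+w_-/(w_+z_-)$. This function vanishes on collinear pairs, and the
identity becomes the geometric series $\sum\theta^k=(1-\theta)^{-1}$.
\end{example}

\section{Fields and Their Restriction to a Line}\label{s3}

Here we list the known facts about vertex algebras that we use. We then give a
criterion for an ordinary vertex algebra to come from one over $\CC^D$.

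\subsection{Vertex Algebras}\label{s3.1}
A \textbf{field} on a superspace $V$ is a linear map $V\to V\lb\z\rb_{\z^2}$.
Brackets of operators are supercommutators. Whenever the parity $p_a$ appears,
$a$ is assumed to be even or odd.

\begin{definition}[\cite{N1}]\label{d-va}
A \textbf{vertex algebra over $\CC^D$} consists of a superspace $V$, an even
vector $\vac$, commuting even operators $T_1,\dots,T_D$ that kill $\vac$, and a
parity preserving linear map $a\mapsto Y(a,\z)\equiv a(\z)$ to fields. It is
required that $[T_\alpha,a(\z)]=\di_{z^\alpha}a(\z)$, that $a(\z)\vac$ be a
power series with value $a$ at $\z=0$, and that for all $a,b$ there be an $N$
with $((\z-\w)^2)^N[a(\z),b(\w)]=0$.
\end{definition}

In a vertex algebra one has $a(\z)\vac=e^{\z\cdot\T}a$ and
\begin{equation}\label{trans}
(T_\alpha a)(\z)=\di_{z^\alpha}a(\z)=[T_\alpha,a(\z)]
\end{equation}
(see \cite{N1,BN1}). By \cite[Theorem 5.1]{BN1}, for all $a,b,c$ there is a
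series $\YY\in V\lb\z,\w\rb_{\z^2\w^2(\z-\w)^2}$ such that
\begin{equation}\label{three}
\begin{gathered}
a(\z)\,b(\w)\,c=\iota_{\z,\w}\YY,\qquad
\sg\,b(\w)\,a(\z)\,c=\iota_{\w,\z}\YY,\\
\bigl(a(\x)\,b\bigr)(\w)\,c=\iota_{\w,\x}\YY(\w+\x,\w).
\end{gathered}
\end{equation}

We call a vertex algebra \textbf{ordinary} when $D=1$, and then write
$a(t)=\sum_m a_{(m)}t^{-m-1}$. Equivalently \cite{K,LL}, an ordinary vertex
algebra is given by fields with $Y(\vac,t)=\id$ and $a(t)\vac\in a+tV\lb t\rb$
that satisfy, for all $m\in\ZZ$, the Borcherds identity
\begin{equation}\label{bor}
\begin{split}
a(s)\,b(t)\,c\;\iota_{s,t}(s-t)^m-\sg\,b(t)\,&a(s)\,c\;\iota_{t,s}(s-t)^m\\
&=J_1\bigl(r^m\,(a(r)\,b)(t)\,c\bigr).
\end{split}
\end{equation}
Its translation operator is $Ta=a_{(-2)}\vac$, and it satisfies the
skew--symmetry relation $a(t)b=\sg e^{tT}b(-t)a$. An even \textbf{derivation} is
an even operator $S$ with $[S,a(t)]=(Sa)(t)$ for all $a$. Derivations kill
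$\vac$.

For any map $Y$ from $V$ to fields and any $\vv\in X$, put
$Y_\vv(a,t)\,b:=a(t\vv)\,b\in V\lp t\rp$. We write $V_\vv$ for $V$ equipped with
$Y_\vv$. If $V$ is a vertex algebra over $\CC^D$, then applying $\rho_\vv$ to
locality shows that $V_\vv$ is an ordinary vertex algebra with translation
operator $\vv\cdot\T$ (cf.\ \cite{BN3}).

\subsection{Extension from a Line}\label{s3.2}
Write $\z=s\ee+\y$ with $y^1=0$. Taylor expansion in $\y$ defines a map
\[
\ep\colon V\lb\z\rb_{\z^2}\to V\lp s\rp\lb\y\rb,\qquad
\ep\phi:=\sum_{\beta:\ \beta_1=0}\frac{\y^\beta}{\beta!}\,(\di^\beta\phi)(s\ee).
\]
It is $\CC[\z]$--linear, preserves degrees, commutes with derivatives, and is
the identity on $V\lb\z\rb$. Since $\z^2=s^2+\y^2$ is invertible in
$\CC\lp s\rp\lb\y\rb$, the map $\ep$ is injective. For the same reason its image
consists of the series that some power of $\z^2$ takes into $V\lb\z\rb$. With
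$\w=t\ee+\y'$, expansion of each component in $\y$ and $\y'$ gives in the same
way an injective $\CC[\z,\w]$--linear map
\begin{equation}\label{ep2}
V\{\z,\w\}\to V\lb s^{\pm1},t^{\pm1}\rb\lb\y,\y'\rb .
\end{equation}

Let $(W,Y_W)$ be an ordinary vertex algebra with commuting even derivations
$T_1,\dots,T_D$, where $T_1$ is the translation operator. Define
\[
\tY(a,\z)\,b:=Y_W(e^{\y\cdot\T}a,s)\,b\ \in\ W\lp s\rp\lb\y\rb .
\]
Call a pair $(a,b)$ \textbf{admissible} if $(\z^2)^N\,\tY(a,\z)\,b\in W\lb\z\rb$
for some $N\geqslant0$.

\begin{theorem}[Extension from a line]\label{t-ext}
Suppose that $W$ is generated, as an ordinary vertex algebra, by a
$\ZZ_2$--graded subspace $R$ in which all pairs are admissible. Then $W$ has a
unique structure of a vertex algebra over $\CC^D$ with the given $\vac$ and
$T_\alpha$ such that $Y_{\ee}=Y_W$. It is determined by
\begin{equation}\label{epY}
\ep\bigl(Y(a,\z)\,b\bigr)=\tY(a,\z)\,b .
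\end{equation}
\end{theorem}

\begin{proof}
The first equality in \eqref{trans} forces \eqref{epY}, which gives uniqueness.
We prove existence in four steps.

\emph{Step 1. If $(a,b)$ is admissible with exponent $N$, then}
\begin{equation}\label{tloc}
\bigl((\z-\w)^2\bigr)^N\,\bigl[\tY(a,\z),\tY(b,\w)\bigr]=0 .
\end{equation}
Apply \eqref{bor} with $m=0$ to the coefficients of $e^{\y\cdot\T}a$ and
$e^{\y'\cdot\T}b$. The commutator in \eqref{tloc}, applied to $c$, is then
$J_1(Y_W(G,t)\,c)$, where
\[
G=Y_W(e^{\y\cdot\T}a,r)\,e^{\y'\cdot\T}b
=e^{\y'\cdot\T}\,Y_W\bigl(e^{(\y-\y')\cdot\T}a,r\bigr)\,b .
\]
The second equality holds because the $T_\alpha$ are commuting derivations.
Multiplying the commutator by $((\z-\w)^2)^N$ amounts to multiplying $G$ by
$(r^2+(\y-\y')^2)^N$. By admissibility the product has no negative powers of
$r$, so $J_1$ gives zero.

\emph{Step 2. If $(a,b)$ and $(a,c)$ are admissible, then so is $(a,b_{(n)}c)$
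for every $n\in\ZZ$.} This is a variant of Dong's lemma. Take an exponent $N$
that serves both pairs, and write
\[
\bigl((\z-t\ee)^2\bigr)^N=(\z^2)^N+\sum_{j=1}^{2N}Q_j(\z)\,t^j .
\]
Put $\y'=0$ in \eqref{tloc}, apply it to $c$, and multiply by $(\z^2)^N$. The
term in which $\tY(a,\z)$ acts first is a power series in $\z$. Hence so is the
other term, and its coefficient of $t^{-n-1}$ gives
\[
(\z^2)^{2N}\,\tY(a,\z)\,b_{(n)}c
+(\z^2)^N\sum_{j=1}^{2N}Q_j(\z)\,\tY(a,\z)\,b_{(n+j)}c\ \in\ W\lb\z\rb .
\]
Since $b_{(n)}c=0$ for large $n$, the claim follows by descending induction
on~$n$.

\emph{Step 3. All pairs are admissible.} We have $\tY(a,\z)\vac=e^{\z\cdot\T}a$.
So by Step 2, for $a$ even or odd, the elements $b$ with $(a,b)$ admissible form
a vertex subalgebra of $W$. For $a\in R$ this subalgebra contains $R$, and hence
equals $W$. Skew--symmetry in $W$ gives
\[
\tY(a,\z)\,b=\sg e^{sT_1}Y_W(b,-s)\,e^{\y\cdot\T}a
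=\sg e^{\z\cdot\T}\,\tY(b,-\z)\,a ,
\]
so admissibility is a symmetric relation. Consequently the subalgebra contains
$R$ for every even or odd $a\in W$, and again equals $W$.

\emph{Step 4.} By Step 3 and the description of the image of $\ep$, formula
\eqref{epY} defines fields $Y(a,\z)$, with $Y_\ee=Y_W$ and
$Y(a,\z)\vac=e^{\z\cdot\T}a$. They are translation invariant because
$[T_\alpha,\tY(a,\z)]=\tY(T_\alpha a,\z)=\di_{z^\alpha}\tY(a,\z)$. The injective
map \eqref{ep2} takes $[Y(a,\z),Y(b,\w)]\,c$ to $[\tY(a,\z),\tY(b,\w)]\,c$.
Therefore \eqref{tloc} implies locality.
\end{proof}

\begin{corollary}\label{c-line}
Let $V$ be a superspace with an even vector $\vac$, commuting even operators
$T_\alpha$, and a parity preserving linear map $Y$ to fields that satisfies
\eqref{trans}. If $V_\ee$ is an ordinary vertex algebra with vacuum $\vac$, then
$V$ is a vertex algebra over $\CC^D$.
\end{corollary}

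\begin{proof}
By \eqref{trans}, the $T_\alpha$ are derivations of $W=V_\ee$, the operator
$T_1$ is its translation operator, and \eqref{epY} holds for the given $Y$. Thus
all pairs are admissible, and $Y$ is the structure provided by Theorem
\ref{t-ext}.
\end{proof}

\section{Jacobi Identity Without Parameters}\label{s4}

We now prove the main result. We then determine how much of it is needed to
define a vertex algebra.

\subsection{The Identity and Its Rate of Convergence}\label{s4.1}
Let $a_k(\z)\,b\in V\otimes\OO_k$ denote the component of degree $k$ of
$a(\z)\,b$. It vanishes for $k\ll0$.

\begin{theorem}[Jacobi identity]\label{t-jac}
Let $V$ be a vertex algebra over $\CC^D$ and let $a,b,c\in V$. Let
$F=\psi(\z,\w)\,((\z-\w)^2)^n$, where $\psi\in\CC\lb\z,\w\rb_{\z^2\w^2}$ and
$n\in\ZZ$.

\smallskip
{\rm(a)} In the collinear topology,
\begin{equation}\label{jac}
\begin{split}
a(\z)\,b(\w)\,c\;&\iota_{\z,\w}F-\sg\,b(\w)\,a(\z)\,c\;\iota_{\w,\z}F\\
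&=\sum_{k\in\ZZ}(\iota_{\z,\w}-\iota_{\w,\z})
\Bigl(\bigl(a_k(\z-\w)\,b\bigr)(\w)\,c\;F\Bigr).
\end{split}
\end{equation}
More precisely, for every $N\in\ZZ$ the left--hand side is congruent to the
finite sum over $k\leqslant N$ modulo $\II^p$, where $p=N+2n+2$.

\smallskip
{\rm(b)} The exponent $p$ is exact. If $p\geqslant0$ and
$(\x^2)^na_{N+1}(\x)\,b$ is not a polynomial, then for $\psi=1$ and $c=\vac$ the
congruence fails modulo $\II^{p+1}$.
\end{theorem}

\begin{proof}
(a) First let $\psi=1$. Take $\YY$ from \eqref{three} and apply Proposition
\ref{p-J}(b) to $((\z-\w)^2)^n\YY$. We obtain
\begin{equation}\label{jacn}
\begin{split}
a(\z)\,b(\w)\,c\;\iota_{\z,\w}\bigl((\z-\w)^2\bigr)^n
-\sg\,b(\w)\,&a(\z)\,c\;\iota_{\w,\z}\bigl((\z-\w)^2\bigr)^n\\
&=J\bigl((\x^2)^n\,(a(\x)\,b)(\w)\,c\bigr),
\end{split}
\end{equation}
which is \eqref{jac}. By Proposition \ref{p-J}(a), the $k$-th term of
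\eqref{jac} lies in $\II^{k+2n+1}$. So the difference $E$ between the left--hand
side and the sum over $k\leqslant N$ lies in~$\II^p$.

For general $\psi$ the difference is $\psi E$. The total degrees of $E$ are
bounded below, since $E\in\Delta V\lb\z,\w\rb_{\z^2\w^2(\z-\w)^2}$. The degrees
of $\psi$ are bounded below in each variable. Hence each component of $\psi E$
is a finite $\OO\otimes\OO$--linear combination of components of $E$, and
$\psi E\in\II^p$.

(b) The function $g(\x)=(\x^2)^na_{N+1}(\x)\,b$ has degree $p-1$. As it is not a
polynomial, $(\di^\beta g)(\vv)\neq0$ for some $\beta$ with $|\beta|=p$ and some
$\vv\in X$. The map $\rho_\vv\di_\z^\beta$ kills the terms of \eqref{jac} with
$k>N+1$. So by \eqref{rhoJ},
\[
\rho_\vv\di_\z^\beta E=\delta_0(s,t)\;e^{t\,\vv\cdot\T}(\di^\beta g)(\vv)\neq0 .
\qedhere
\]
\end{proof}

For $F=1$, the polynomial part of $a_k(\z-\w)\,b$ contributes nothing. This
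gives the following.

\begin{corollary}[Commutator formula]\label{c-comm}
In every vertex algebra over $\CC^D$,
\[
[a(\z),b(\w)]\,c=\sum_{k\in\ZZ}(\iota_{\z,\w}-\iota_{\w,\z})
\bigl(a_k(\z-\w)_\sip\,b\bigr)(\w)\,c .
\]
\end{corollary}

\begin{remark}
The device of multiplying by $((\w+\x)^2)^L$ in \eqref{cancel} comes from
\cite{BN1}. What allows us to cancel it is that the series $J(C)$ has a sum
before this multiplication. Identity \eqref{bn} also admits real exponents in
$F$. Real powers of $\z^2$ and $\w^2$ are merely overall factors. Non-integral
powers of $(\z-\w)^2$ are excluded from \eqref{jac}, as they are from
\eqref{bor}. No information is lost, by the next theorem.
\end{remark}

\subsection{The Identity to Second Order as an Axiom}\label{s4.2}
Both sides of \eqref{jacn} are defined for an arbitrary linear map $Y$ from $V$
to fields. In contrast with \eqref{bn}, no condition is needed to give meaning
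to the right--hand side. By \eqref{rhoJ}, the identity modulo $\II^p$ is a
family of one--dimensional identities, indexed by $\vv\in X$ and $|\beta|<p$,
whose right--hand sides are finite sums.

\begin{theorem}\label{t-ax}
Let $V$ be a superspace with an even vector $\vac$ and a parity preserving
linear map $Y$ to fields, such that
\begin{equation}\label{pvac}
Y(\vac,\z)=\id,\qquad \CT\bigl(Y(a,\z)\vac\bigr)=a\quad\text{for all }a\in V.
\end{equation}

{\rm(a)} If \eqref{jacn} holds modulo $\II^3$ for all $a,b,c\in V$ and
$n\in\ZZ$, then there are unique operators $T_1,\dots,T_D$ that make $V$ a
vertex algebra over $\CC^D$.

\smallskip
{\rm(b)} For every $D\geqslant2$, statement {\rm(a)} becomes false if\/ $\II^3$
is replaced by $\II^2$.
\end{theorem}

Condition \eqref{pvac} is the partial vacuum axiom of \cite[Theorem 5.10]{BN1}.

\begin{proof}
(a) As in \cite{BN1}, we begin with $b=\vac$. The left--hand side of
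\eqref{jacn} is then $\Delta\bigl(((\z-\w)^2)^na(\z)\,c\bigr)$. By Proposition
\ref{p-J}(b) this equals $J\bigl((\x^2)^ne^{\x\cdot\di_\w}a(\w)\,c\bigr)$. Put
$\phi_k(\x):=a_k(\x)\vac$. Applying Proposition \ref{p-J}(c) to the difference
of the two sides, we get
\begin{equation}\label{jets}
Y_\vv\bigl((\di^\beta\phi_k)(\vv),t\bigr)
=\di_\x^\beta\,\frac{(\x\cdot\di_\w)^k}{k!}\,a(\w)\Big|_{\x=\vv,\ \w=t\vv}
\qquad(|\beta|\leqslant2,\ \vv\in X),
\end{equation}
where the right--hand side is zero for $k<0$.

We claim that $\phi_0=a$. Define operators $P(\vv)$ on $V$ by
$P(\vv)\,a:=\phi_0(\vv)$. Thus $P(\vv)\,a$ is the coefficient of $t^0$ in
$Y_\vv(a,t)\vac$. Since $P$ is a linear map $V\to V\otimes\OO$, it can be
differentiated in $\vv$, and the Leibniz rule holds for compositions of such
maps. Take $k=0$ and $|\beta|\leqslant1$ in \eqref{jets}, apply both sides to
$\vac$, and extract the coefficient of $t^0$. This gives
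\[
P^2=P,\qquad P\,\di_\alpha P=0 .
\]
Differentiating the first relation, we find $\di_\alpha P=(\di_\alpha P)P$. By
induction, every derivative of $P$ has the form $\di^\beta P=Q_\beta P$ with
$Q_\beta\colon V\to V\otimes\OO$. Suppose that $P(\vv)\,a=0$ for one $\vv$. Then
the Taylor series of $\phi_0$ at $\vv$ vanishes, so $\phi_0=0$, and $a=0$ by
\eqref{pvac}. Hence $P(\vv)$ is an injective idempotent, that is,
$P(\vv)=\id$. This proves the claim. It also shows that each map
$a\mapsto Y_\vv(a,t)$ is injective.

Now \eqref{jets} with $k<0$ and $\beta=0$ gives $\phi_k=0$. With $k=1$ and
$|\beta|=2$ it shows that the second derivatives of $\phi_1$ vanish. Therefore
$\phi_1(\x)=\x\cdot\T\,a$ for some even operators $T_\alpha$. With $k=1$ and
$|\beta|=1$ it gives, since $\vv$ is arbitrary,
\begin{equation}\label{Tder}
(T_\alpha a)(\z)=\di_{z^\alpha}a(\z).
\end{equation}
As $Y$ is injective, the $T_\alpha$ commute.

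Next let $b$ be arbitrary and apply $\rho_\vv$ to \eqref{jacn}. By \eqref{rhoJ},
after division by $(\vv^2)^n$ we get \eqref{bor} for $Y_\vv$ with $m=2n$.
Multiplication by $s-t$ gives the case $m=2n+1$. So every $V_\vv$ is an ordinary
vertex algebra, with translation operator $\vv\cdot\T$. The skew--symmetry
relations for all $\vv$ together say that
\[
a(\z)\,b=\sg\,e^{\z\cdot\T}\,b(-\z)\,a .
\]
We differentiate this relation, use \eqref{Tder} for $b$, and then use the
relation again with $T_\alpha b$ in place of $b$. The result is
$\di_{z^\alpha}a(\z)\,b=T_\alpha\,a(\z)\,b-a(\z)\,T_\alpha b$. Thus
\eqref{trans} holds, and Corollary \ref{c-line} applies. The $T_\alpha$ are
unique because $a(\z)\vac=e^{\z\cdot\T}a$.

(b) For $D\geqslant2$ the function $g(\z):=(z^1)^3/\z^2\in\OO_1$ is not a
polynomial. On the purely even space $V=\CC[\xi]$, with $\vac=1$, define
\[
Y(a,\z)\,b:=a\bigl(\xi+g(\z)\bigr)\,b(\xi).
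\]
These are fields, and \eqref{pvac} holds. Both $Y(a,\z)Y(b,\w)\,c$ and
$Y(b,\w)Y(a,\z)\,c$ are equal to
$\YY:=a(\xi+g(\z))\,b(\xi+g(\w))\,c(\xi)$. Moreover,
\begin{align*}
Y\bigl(Y(a,\x)\,b,\w\bigr)\,c
&=a\bigl(\xi+g(\w)+g(\x)\bigr)\,b\bigl(\xi+g(\w)\bigr)\,c(\xi),\\
\iota_{\w,\x}\YY(\w+\x,\w)
&=a\bigl(\xi+e^{\x\cdot\di_\w}g(\w)\bigr)\,b\bigl(\xi+g(\w)\bigr)\,c(\xi).
\end{align*}
Put $\x=r\vv$ and $\w=t\vv$. By homogeneity, $g(\w)+g(\x)$ and
$e^{\x\cdot\di_\w}g(\w)$ both become $(t+r)\,g(\vv)$, and their derivatives in
$x^\alpha$ both become $(\di_\alpha g)(\vv)$. By Proposition \ref{p-J}(b) and
(c), identity \eqref{jacn} holds modulo $\II^2$ for all $n$. But
$Y(\xi,\z)\vac=\xi+g(\z)$ is not a power series, so $V$ is not a vertex algebra.
\end{proof}

\section{Vertex Lie Algebras}\label{s5}

In this section we remove the parameter from the Jacobi axiom for singular
parts, and we construct enveloping vertex algebras.

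\subsection{The Jacobi Axiom on a Line}\label{s5.1}
Let $R$ be a superspace with commuting even operators $T_1,\dots,T_D$ and a
parity preserving bilinear map
$a,b\mapsto a[\z]\,b\in(R\lb\z\rb_{\z^2})_\sip$.

\begin{definition}[{\cite[Sect.~6]{BN1}, \cite{Ba}}]\label{d-vla}
$R$ is a \textbf{vertex Lie algebra over $\CC^D$} if the following hold for all
$a,b,c\in R$.

\smallskip
(L1) $[T_\alpha,a[\z]]\,b=(T_\alpha a)[\z]\,b=\di_{z^\alpha}a[\z]\,b$.

\smallskip
(L2) $a[\z]\,b=\sg\bigl(e^{\z\cdot\T}\,b[-\z]\,a\bigr)_\sip$.

\smallskip
(L3) For $L\gg0$, the series
\[
H:=\bigl((\uu+\z-\w)^2\bigr)^L\,\Delta\bigl(a[\z-\w]\,b\bigr)[\uu]\,c
\]
lies in $\Delta R\lb\z,\w,\uu\rb_{(\z-\w)^2\uu^2}$, and
\[
\bigl[a[\z],b[\w]\bigr]\,c=\bigl((\z^2)^{-L}H|_{\uu=\w}\bigr)_\sip ,
\]
where the singular part is taken in both $\z$ and $\w$.
\end{definition}

Every vertex algebra is a vertex Lie algebra with $a[\z]\,b=(a(\z)\,b)_\sip$
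\cite[Proposition 5.13 and Sect.~6]{BN1}. Homomorphisms of vertex Lie algebras
and of vertex algebras are understood to be even and to commute with the
$T_\alpha$.

For $j\geqslant0$, let $a_{(j)}b$ be the coefficient of $t^{-j-1}$ in
$a[t\ee]\,b\in R\lp t\rp$. We write $R_\ee$ for the $\CC[T_1]$--module $R$ with
these products. Consider the condition
\begin{equation}\tag{L3$'$}
[a_{(m)},b_{(n)}]\,c=\sum_{j=0}^m\binom mj\,(a_{(j)}b)_{(m+n-j)}\,c
\qquad(m,n\geqslant0).
\end{equation}

\begin{lemma}\label{l-conf}
{\rm(a)} Axiom {\rm(L3)} implies {\rm(L3$'$)}.

{\rm(b)} If {\rm(L1)}, {\rm(L2)} and {\rm(L3$'$)} hold, then $R_\ee$ is a Lie
conformal superalgebra.
\end{lemma}

\begin{proof}
(a) The series $H$ is a graded series in three variables. By Lemma \ref{l-key},
its restriction to $\z=s\ee$, $\w=t\ee$, $\uu=\tau\ee$ is the finite sum
\[
(\tau+s-t)^{2L}\sum_{j\geqslant0}(a_{(j)}b)[\tau\ee]\,c\;\delta_j(s,t).
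\]
By the first requirement in (L3), the degree of $H$ in $\uu$ and its joint
degree in $\z,\w$ are bounded below. Hence the substitution $\uu=\w$ involves
only finite sums in each bidegree, and it commutes with restriction. At $\tau=t$
the prefactor becomes $s^{2L}$, so
\[
\rho_\ee\bigl((\z^2)^{-L}H|_{\uu=\w}\bigr)
=\sum_{j\geqslant0}(a_{(j)}b)[t\ee]\,c\;\delta_j(s,t).
\]
Taking singular parts does not change the components of bidegree $(-m-1,-n-1)$
with $m,n\geqslant0$. So the coefficient of $s^{-m-1}t^{-n-1}$ in the
restriction of (L3) is (L3$'$).

(b) We have $a_{(j)}b=0$ for $j\gg0$. Restrict (L1) and (L2) to $\z=t\ee$ and
compare the negative powers of $t$. This shows that each $T_\alpha$ is a
derivation of all the products, that $(T_1a)_{(j)}b=-j\,a_{(j-1)}b$, and that
\[
a_{(j)}b=-\sg\sum_{i\geqslant0}\frac{(-1)^{j+i}}{i!}\,T_1^i\,(b_{(j+i)}a).
\]
Together with (L3$'$), these are the axioms of a Lie conformal superalgebra
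\cite{K}.
\end{proof}

\subsection{The Universal Enveloping Vertex Algebra}\label{s5.2}
We use the following one--dimensional result \cite{K,P,BK}; see also
\cite[Sect.~1]{DSK}. Let $R$ be a Lie conformal superalgebra over $\CC[T]$. Let
$\g$ be the Lie superalgebra spanned by symbols $a_{[m]}$ $(a\in R$, $m\in\ZZ)$,
linear in $a$, with
\[
(Ta)_{[m]}=-m\,a_{[m-1]},\qquad
[a_{[m]},b_{[n]}]=\sum_{j\geqslant0}\binom mj(a_{(j)}b)_{[m+n-j]} .
\]
Let $\g_+$ be the span of the $a_{[m]}$ with $m\geqslant0$. Then
$W=U(\g)/U(\g)\g_+$ is an ordinary vertex algebra with the following properties.

\smallskip
(U1) The map $a\mapsto a_{[-1]}\vac$ embeds $R$ as a Lie conformal subalgebra
that generates $W$. For $a\in R$, the mode $a_{(m)}$ acts as $a_{[m]}$.

\smallskip
(U2) Every homomorphism of Lie conformal superalgebras from $R$ to an ordinary
vertex algebra extends uniquely to a vertex algebra homomorphism on $W$.

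\smallskip
(U3) Let $\{a^i\}$ be a totally ordered basis of $R$ consisting of even and odd
elements. Call a sequence $i_1\leqslant\dots\leqslant i_q$ \textbf{ordered} if
no index of an odd element is repeated. Let $W_d$ be the span of the vectors
obtained from $\vac$ by applying at most $d$ elements of $\g$. Then the vectors
$a^{i_1}_{(-1)}\cdots a^{i_q}_{(-1)}\vac$, for ordered sequences with
$0\leqslant q\leqslant d$, form a basis of $W_d$.

\smallskip
Note that $\g W_d\subset W_{d+1}$. Also $\g_+W_d\subset W_d$, as one sees by
commuting an element of $\g_+$ to the right.

In a vertex algebra over $\CC^D$, the \textbf{Wick product} \cite{Ba} is
\[
a\circ b:=\CT\bigl(a(\z)\,b\bigr).
\]
It does not depend on the choice of a line.

\begin{theorem}[PBW theorem]\label{t-pbw}
Let $R$ satisfy {\rm(L1)}, {\rm(L2)} and {\rm(L3$'$)}. In particular, $R$ may be
any vertex Lie algebra over $\CC^D$. Then there is a vertex algebra $U(R)$ over
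$\CC^D$, containing $R$ as a $\CC[T_1,\dots,T_D]$--submodule, with the following
properties.

\smallskip
{\rm(a)} $(a(\z)\,b)_\sip=a[\z]\,b$ for all $a,b\in R$.

\smallskip
{\rm(b)} Every homomorphism from $R$ to the vertex Lie algebra of a vertex
algebra $V$ over $\CC^D$ extends uniquely to a homomorphism of vertex algebras
$U(R)\to V$.

\smallskip
{\rm(c)} For a basis of $R$ as in {\rm(U3)}, the products
\[
a^{i_1}\circ\bigl(a^{i_2}\circ\cdots(a^{i_q}\circ\vac)\cdots\bigr),
\]
taken over all ordered sequences with $q\geqslant0$, form a basis of $U(R)$.
\end{theorem}

\begin{proof}
Let $W$ be the ordinary vertex algebra attached to the Lie conformal
superalgebra $R_\ee$ of Lemma \ref{l-conf}. We check the hypotheses of Theorem
\ref{t-ext}.

Each $T_\alpha$ is a derivation of $R_\ee$ commuting with $T_1$. So
$a_{[m]}\mapsto(T_\alpha a)_{[m]}$ is a derivation of $\g$ preserving $\g_+$. It
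induces an operator on $W$, again denoted $T_\alpha$, which is determined by
\[
T_\alpha\vac=0,\qquad[T_\alpha,a_{(m)}]=(T_\alpha a)_{(m)}\qquad
(a\in R,\ m\in\ZZ).
\]
These relations show that the new operators extend the given ones on $R$, that
they commute, and that $T_1$ is the translation operator of $W$. Consider the
set of $a\in W$ with $[T_\alpha,Y_W(a,t)]=Y_W(T_\alpha a,t)$. It contains $R$
and $\vac$. It is closed under all products, because $Y_W(a_{(m)}b,t)\,c$ is the
coefficient of $s^{-1}$ in the left--hand side of \eqref{bor}. Hence it equals
$W$, and $T_\alpha$ is a derivation of $W$.

Let $a,b\in R$. By (L1) we have $\ep(a[\z]\,b)=(e^{\y\cdot\T}a)[s\ee]\,b$. By
(U1), the terms of this series with negative powers of $s$ are the same as those
of $Y_W(e^{\y\cdot\T}a,s)\,b$. Therefore
\begin{equation}\label{diffreg}
\tY(a,\z)\,b-\ep\bigl(a[\z]\,b\bigr)\in W\lb\z\rb .
\end{equation}
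Since $a[\z]\,b\in R\lb\z\rb_{\z^2}$, the pair $(a,b)$ is admissible. Theorem
\ref{t-ext} makes $W$ a vertex algebra over $\CC^D$, which we call $U(R)$.

(a) By \eqref{epY} and \eqref{diffreg}, $a(\z)\,b-a[\z]\,b$ is a power series.

(b) A homomorphism $f\colon R\to V$ is also a homomorphism of Lie conformal
superalgebras $R_\ee\to V_\ee$. By (U2) it extends uniquely to a homomorphism
$\bar f\colon W\to V_\ee$. The $T_\alpha$ are derivations of both algebras. So
the elements on which $\bar fT_\alpha=T_\alpha\bar f$ form a vertex subalgebra.
It contains $R$, and hence equals $W$. Formula \eqref{epY} holds in both $U(R)$
and $V$, and $\ep$ is injective. Thus $\bar f$ is a homomorphism over $\CC^D$.
Any other extension is a homomorphism $W\to V_\ee$ as well, and so equals
$\bar f$.

(c) Let $a\in R$ and $b\in W_d$. The component of degree zero of \eqref{epY} is
\[
\ep\bigl(a_0(\z)\,b\bigr)=a_{(-1)}b
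+\sum_{\beta\neq0,\ \beta_1=0}\frac{\y^\beta s^{-|\beta|}}{\beta!}\,
(\T^\beta a)_{(|\beta|-1)}b .
\]
All coefficients in the sum lie in $\g_+W_d\subset W_d$. The map $\ep$ is
injective on series with coefficients in $W/W_d$. Hence $a_0(\z)\,b$ is
congruent to the constant $a_{(-1)}b$ modulo $W_d\otimes\OO_0$, and
\[
a\circ b\equiv a_{(-1)}b\pmod{W_d}.
\]
By induction on $q$, the product in (c) is congruent to
$a^{i_1}_{(-1)}\cdots a^{i_q}_{(-1)}\vac$ modulo $W_{q-1}$. The claim follows
from (U3).
\end{proof}

\begin{corollary}\label{c-vla}
For $R$ satisfying {\rm(L1)} and {\rm(L2)}, the following are equivalent{\rm:}

{\rm(i)} {\rm(L3)} holds{\rm;}

{\rm(ii)} {\rm(L3$'$)} holds{\rm;}

{\rm(iii)} $R$ embeds in a vertex algebra $V$ over $\CC^D$, compatibly with the
$T_\alpha$, so that $a[\z]\,b=(a(\z)\,b)_\sip$.
\end{corollary}

\begin{proof}
Lemma \ref{l-conf}(a) gives (i)$\Rightarrow$(ii), and Theorem \ref{t-pbw} gives
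(ii)$\Rightarrow$(iii). Assume (iii). Then (L3) holds in $V$, by the result of
\cite{BN1} quoted after Definition \ref{d-vla}. For $a,b,c\in R$ the series $H$
has coefficients in $R$. Applying a linear projection $V\to R$ to the
coefficients shows that $H\in\Delta R\lb\z,\w,\uu\rb_{(\z-\w)^2\uu^2}$. So (L3)
holds in $R$.
\end{proof}

\section{Concluding Remarks}\label{s6}

For $D>1$ the singular part of an operator product expansion can have infinitely
many terms, but only finitely many of them contribute to any given order along
the collinear configurations. This is why the Jacobi identity keeps its
one--dimensional form. The amount of it needed as an axiom is small: the orders
up to two along all lines through points of $X$ (Theorem \ref{t-ax}), or the
order zero along one line if the translation and vacuum properties are assumed
(Corollary \ref{c-line}).

By Theorem \ref{t-pbw}, one can construct a vertex algebra over $\CC^D$ by
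giving singular parts that satisfy (L1), (L2) and the finite identity (L3$'$).
The uniform pole bound contained in (L3) then holds automatically. Our results
say nothing about the classification of such data, or about the unitarity of
quotients of $U(R)$. Unitarity would be needed in order to obtain models of
quantum field theory.

\appendix

\section{Commutators of Harmonic Modes}\label{sA}

Let $\widehat\ZZ=\ZZ+\frac D2\ZZ$. Recall from \cite{BN1} that $\Res_\x$ is the
coefficient of $(\x^2)^{-D/2}$ in the harmonic decomposition, and that a
subscript $(\x^2)^{\widehat\ZZ}$ means adjoining the powers of $\x^2$ with
exponents in $\widehat\ZZ$. For even elements and the test function
$(\z^2)^{-D/2}(\w^2)^{-D/2}$, the integral formula of \cite[Theorem 5.8]{BN1}
has the form
\begin{equation}\label{kernel}
a\circ(b\circ c)-b\circ(a\circ c)
=\Res_\x\Res_\w\,\KK(\x,\w)\,\bigl(a(\x)\,b\bigr)(\w)\,c .
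\end{equation}
The kernel lies in
$\CC\lb\w\rb_{(\w^2)^{\widehat\ZZ}}\lb\x\rb_{(\x^2)^{\widehat\ZZ}}$ and depends
on bounds for the orders of the poles. We show that, in contrast with Theorem
\ref{t-jac}, some dependence on the states is unavoidable here.

\begin{proposition}\label{p-nogo}
For $D\geqslant2$, no kernel $\KK$ in the above space satisfies \eqref{kernel}
for all even elements of all vertex algebras over $\CC^D$.
\end{proposition}

\begin{proof}
For $f\in\OO$ with $f=f_\sip$, consider the even space
$R_f=\CC[\T]\varphi\oplus\CC[\T]\varphi^*\oplus\CC\kappa$, where the first two
summands are free and $T_\alpha\kappa=0$. For $a=\T^\beta\varphi$ and
$b=\T^\gamma\varphi^*$ put
\[
a[\z]\,b=b[-\z]\,a=(-1)^{|\gamma|}(\di^{\beta+\gamma}f)(\z)\,\kappa ,
\]
and let all other products of basis vectors vanish. Then (L1) and (L2) hold. So
does (L3$'$), since all double products are zero. In $U(R_f)$ we have
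\[
e^{\w\cdot\T}\varphi(\x)\,\varphi^*
=f(\x)\,\kappa+\bigl(e^{(\x+\w)\cdot\T}\varphi\bigr)\circ
\bigl(e^{\w\cdot\T}\varphi^*\bigr).
\]
For $\w=0$ this follows from Theorem \ref{t-pbw}(a) and Taylor's formula for the
regular part. It then holds for all $\w$, because the $T_\alpha$ are derivations
of $\circ$. By Theorem \ref{t-pbw}(c) there is a linear functional $\omega_f$ on
$U(R_f)$ that equals $1$ on $\kappa$ and vanishes on all
$(\T^\beta\varphi)\circ(\T^\gamma\varphi^*)$. It takes the last displayed series
to $f(\x)$.

Let $\zeta=(1,i,0,\dots,0)$ and $m\geqslant2$, and put
\[
f(\x)=\frac{(\zeta\cdot\x)^m}{\x^2},\qquad
g(\w)=\frac{(\bar\zeta\cdot\w)^m}{(\w^2)^{m-1}} .
\]
The numerators are harmonic, so $f=f_\sip$ and $g=g_\sip$. The space
$U(R_f)\otimes U(R_g)$, with the tensor products of the fields, is a vertex
algebra over $\CC^D$. In it take
\[
a=\varphi\otimes\vac,\qquad b=\varphi^*\otimes\varphi,\qquad
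c=\vac\otimes\varphi^*,
\]
and let $\omega=\omega_f\otimes\omega_g$. Then
$\omega\bigl((a(\x)\,b)(\w)\,c\bigr)=f(\x)\,g(\w)$.

The degrees of a fixed $\KK$ in $\x$ are bounded below, $f$ has degree $m-2$,
and $\Res_\x$ sees only the degree $-D$. So for large $m$, the functional
$\omega$ kills the right--hand side of \eqref{kernel}.

On the other hand, Theorem \ref{t-jac} gives
$\omega\bigl([a(\z),b(\w)]\,c\bigr)=g(\w)\,\Delta f(\z-\w)$. The series
$\iota_{\z,\w}f(\z-\w)$ is purely singular in $\z$, while the constant term in
$\z$ of $\iota_{\w,\z}f(\z-\w)$ is $f(-\w)$. Hence $\omega$ takes the left--hand
side of \eqref{kernel} to $-\CT\bigl(f(-\w)\,g(\w)\bigr)$. The constant term of
an element of $\OO_0$ is its mean over the real unit sphere. On that sphere
$f(-\w)\,g(\w)=(-1)^m|\zeta\cdot\w|^{2m}$, whose mean is not zero. Thus
\eqref{kernel} fails.
\end{proof}

\end{document}
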